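\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\bp}{bp}

\title{A three-coordinate counterexample\\ to the Alon--Saks--Seymour conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang and Sudakov disproved the Alon--Saks--Seymour conjecture by constructing graphs whose chromatic number is at least a constant times the $6/5$ power of their biclique partition number. We give a half-page, self-contained proof of their theorem, which in fact yields the exponent $3/2-o(1)$. An explicit variant yields the exponent $5/4$.
\end{abstract}

\section{Introduction}

A \emph{biclique} is a complete bipartite graph. Let $\bp(G)$ be the least number of bicliques that partition the edges of a graph $G$. Let $\chi(G)$ and $\alpha(G)$ be its chromatic and independence numbers. Alon, Saks and Seymour conjectured that $\chi(G)\le\bp(G)+1$ for every $G$. The following theorem disproved this.

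\begin{theorem}[Huang and Sudakov \cite{HS}]\label{thm:HS}
There are a constant $c>0$ and infinitely many graphs $G$ with $\chi(G)\ge c\,\bp(G)^{6/5}$.
\end{theorem}

\paragraph{Previous proofs.}
The proof in \cite{HS}, inspired by work of Razborov \cite{R}, uses a graph on $[n]^7$. It bounds $\bp$ by exhibiting a partition of a $120$-element subset of $\{0,1\}^7$ into $30$ two-dimensional subcubes, and it bounds $\alpha$ by a case analysis. Cioab\u{a} and Tait \cite{CT} generalized this construction.

Much larger gaps are now known. G\"o\"os \cite{G} proved the first superpolynomial gap, which was improved by Ben-David, Hatami and Tal \cite{BHT} and by Balodis, Ben-David, G\"o\"os, Jain and Kothari \cite{BBGJK}. Pabbaraju \cite{P} recently obtained graphs with $\chi(G)\ge\exp(\Omega(\log^2\bp(G)))$. This matches the upper bounds of Mubayi and Vishwanathan \cite{MV} and Fox \cite{F} up to the constant in the exponent. Each of these lower bounds first constructs an unambiguous DNF formula and then applies a lifting theorem from communication complexity. This is either the theorem of \cite{GLMWZ} or, in \cite{P}, a new one proved by spectral estimates.

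Amano \cite{A} and Shigeta and Amano \cite{SA} obtained the exponents $3/2$ and $2-o(1)$ for a relaxed problem, in which some edges may be covered twice. The known conversion to partitions \cite{BLT} halves the exponent, so it does not give Theorem~\ref{thm:HS} from their results. To our knowledge, the original proof has remained the simplest complete proof of Theorem~\ref{thm:HS}.

\paragraph{What is new.}
We give a much shorter proof, by way of the following statement.

\begin{theorem}\label{thm:main}
Let $m\ge1$ be an integer and $n=2^m$. There is a graph $G$ on $n^3$ vertices with
\[
\bp(G)\le 3n^2 \qquad\text{and}\qquad \alpha(G)\le 6m .
\]
\end{theorem}

These graphs have $\chi(G)\ge n^3/\alpha(G)\ge n^3/(6\log_2 n)$, while $\bp(G)^{6/5}\le 4n^{12/5}$. So both $\chi(G)$ and $\chi(G)/\bp(G)^{6/5}$ tend to infinity with $n$, and Theorem~\ref{thm:HS} follows. The same calculation works with any exponent below $3/2$ in place of $6/5$.

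Our contribution is the simplicity of the proof, as the gap is far from the record in \cite{P}. Section~\ref{sec:proof} contains the whole proof and uses no outside result. Section~\ref{sec:explicit} shows that the randomness can be removed, and is not needed for Theorem~\ref{thm:HS}. Section~\ref{sec:compare} credits the ideas used and explains where the saving comes from.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $R$ be a random graph on $[n]=\{1,\dots,n\}$, in which an independent fair coin decides whether each pair of distinct vertices is an edge. For $x,y\in[n]^3$ consider the three statements
\[
P_1:\ x_1\ne y_1,\qquad\quad P_2:\ x_2\ne y_2,\qquad\quad P_3:\ x_3y_3\in E(R).
\]
Define a graph $G$ on $[n]^3$ by \emph{joining $x$ and $y$ unless $P_1,P_2,P_3$ are all true or all false}. The statements are symmetric in $x$ and $y$ and are all false when $x=y$, so $G$ is a simple graph.

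\paragraph{Few bicliques.}
Read indices modulo $3$. A non-constant cyclic sequence of three truth values changes from true to false exactly once. So each edge of $G$ has a unique \emph{type} $i$ for which $P_i$ is true and $P_{i+1}$ is false.

Fix $i$, give each vertex $x$ the label $(x_i,x_{i+1})$, and order the $n^2$ labels arbitrarily. The ends of a type-$i$ edge have different labels, because $P_i$ implies $x_i\ne y_i$. Vertices with the same label have the same type-$i$ neighbours. Hence, for each label $u$, the type-$i$ edges whose smaller label is $u$ form a biclique (possibly empty). There are three types and $n^2$ labels, so $\bp(G)\le3n^2$ for every choice of $R$.

\paragraph{No large independent set.}
Fix a set $I$ of $t=6m+1$ vertices. If two distinct $x,y\in I$ have $x_3=y_3$, then $P_3$ is false while $P_1$ or $P_2$ is true, so $I$ is not independent. Otherwise, the $\binom t2$ pairs in $I$ have their statements $P_3$ decided by $\binom t2$ different coins. For $I$ to be independent, each coin must make $P_3$ agree with $P_1$, which does not depend on $R$. In either case,
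\[
\Pr[\,I\text{ is independent}\,]\le 2^{-\binom t2}=2^{-3mt}=n^{-3t}.
\]
There are $\binom{n^3}{t}<n^{3t}$ sets $I$, so for some $R$ none of them is independent. For this $R$ we have $\alpha(G)\le 6m$. \qed

\section{An explicit variant}\label{sec:explicit}

The graphs in \cite{HS} are explicit. Ours can be made explicit too, with an exponent that still exceeds $6/5$. Let $m$ be even, identify $[n]$ with $\mathbb F_2^m$, and put
\[
\langle v,w\rangle=\sum_{j=1}^{m/2}\bigl(v_{2j-1}w_{2j}+v_{2j}w_{2j-1}\bigr)\in\mathbb F_2 .
\]
This bilinear form is symmetric and nondegenerate, and $\langle v,v\rangle=0$ for all $v$. Let $R$ join $v$ and $w$ when $\langle v,w\rangle=1$, and define $G$ from $R$ as before.

\begin{proposition}
This graph has $\bp(G)\le3n^2$ and $\alpha(G)\le3\sqrt n$. Hence $\chi(G)\ge n^{5/2}/3\ge\bp(G)^{5/4}/12$.
\end{proposition}

\begin{proof}
The bound on $\bp(G)$ was proved for every $R$. Let $I$ be an independent set of size $s\ge1$. As in Section~\ref{sec:proof}, its members have $s$ distinct third coordinates $x_3$. Sort these vectors into groups according to the value of $x_1$. Since $P_3$ agrees with $P_1$ on $I$, the form is $0$ within each group and $1$ between different groups.

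If some group has at least $s/3$ vectors, let $A$ and $B$ both be that group. Otherwise, add groups to $A$ one at a time until $|A|\ge s/3$, at which point $|A|<2s/3$, and let $B$ be the union of the remaining groups. In both cases $|A|,|B|\ge s/3$ and the form is constant on $A\times B$.

Pick $a\in A$ and $b\in B$. The sets $A-a$ and $B-b$ span orthogonal subspaces, whose dimensions sum to at most $m$ by nondegeneracy. Therefore $(s/3)^2\le|A||B|\le 2^m=n$. The last assertion follows from $\chi(G)\ge n^3/\alpha(G)$ and $3^{5/4}<4$.
\end{proof}

\section{Comparison with the original proof}\label{sec:compare}

The shape of the construction comes from Razborov \cite{R} and Huang and Sudakov \cite{HS}. Let $R_0$ be the graph on $[n]^3$ that joins two triples when they agree in some but not all coordinates. The graph of \cite{HS} has vertices $(u,v)\in[n]^4\times V(R_0)$. It joins $(u,v)$ and $(u',v')$ unless the five statements
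\[
u_1\ne u_1',\quad u_2\ne u_2',\quad u_3\ne u_3',\quad u_4\ne u_4',\quad vv'\in E(R_0)
\]
are all true or all false. That graph has independent sets of size $n$. To obtain a gap, the proof therefore splits the edges into classes that each ignore \emph{two} of the seven coordinates. This is the purpose of the $30$ subcubes.

Our observation is that a random graph in place of $R_0$ makes the independence number logarithmic. It then suffices for each class of edges to ignore \emph{one} coordinate, and three coordinates already allow this. The seven-dimensional decomposition disappears, and a union bound replaces the case analysis.

The individual tools are classical, and all are proved above. The splitting of the non-constant triples of truth values into three pairs is the first observation in the proof of Lemma~2.4 of \cite{HS}. Grouping edges by their smaller label is the star and blow-up argument of their Lemma~2.5 (both numbers refer to the arXiv version). The union bound is that of Erd\H{o}s's lower bound for Ramsey numbers \cite{E}. In the language of G\"o\"os \cite{G}, we compose the unambiguous width-two DNF for ``not all equal'' with two inequality gadgets and one random gadget, and the union bound takes the place of a lifting theorem.

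\end{document}
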